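# Exact localized structures and their stability in the band gaps of nonlinear metamaterials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the one-dimensional Maxwell equations for a wire and split-ring metamaterial with a focusing Kerr nonlinearity, without envelope, short-pulse or small-amplitude approximations. Every frequency in both band gaps carries an exact circularly polarized soliton, and one special frequency carries an exact linearly polarized breather. In the high-frequency gap the solitons are nonlinearly unstable near the lower edge and spectrally stable near the upper edge. In the low-frequency gap we find a sharp threshold, always above 92% of the resonant frequency. Below it the solitons are nonlinearly stable, uniformly in time and even if shocks form. Above it they are nonlinearly unstable.

---

Composites of conducting wires and split-ring resonators (SRRs) have an effective permittivity $\epsilon$ and permeability $\mu$ whose signs change with frequency [1]. Besides right-handed and left-handed pass bands, they have a low-frequency (LF) and a high-frequency (HF) band gap, where $\epsilon<0$ and $\mu>0$. If the host dielectric is nonlinear [2], a field may trap itself in a gap. Longhi [3] found such *gap solitons* in an envelope equation for a narrow HF gap. His simulations showed no instability, and he left a rigorous analysis open.

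To go beyond envelopes, Tsitsas *et al.* [4] formally derived a *short-pulse equation* (SPE) [5] for each gap and proposed its breathers as ultra-short gap solitons. They posed the stability of gap solitons under Maxwell's equations as an open problem. The SPE was later justified for small solutions of a model Klein-Gordon equation, over finite slow times [6]. However, it does not decide whether a field can stay localized *inside* a gap. The two scalings of Ref. [4] describe frequencies of order $\varepsilon^{-2}$ and $\varepsilon^{-1}$, with plasma frequencies of order $\varepsilon^{-1/2}$ and $1$, so the pulses lie above both gaps as $\varepsilon\to0$. In other settings, circular polarization removes the third harmonic and gives exact few-cycle solitons in nonmagnetic media [7,8]. Exact breathers have also been constructed in inhomogeneous media [9,10], including monochromatic ones for special retarded nonlinearities [10]. We know of no nonlinear stability theorem for these solutions.

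In this work, we keep the medium of Ref. [4] and treat Maxwell's equations exactly. We first obtain solutions whose frequency lies in the gaps, and then analyze their stability in the HF and LF gaps. The instability proof combines a parity argument in the spirit of Ref. [11] with Grenier's approximation scheme [12]. The nonlinear stability proof adapts the energy method of Refs. [13,14] to a quasilinear system, using an argument of Bianchi and Egnell [15].

We measure frequency in units of the SRR resonance $\omega_{\rm res}$, length in units of $c/\omega_{\rm res}$, and intensity in units of the inverse Kerr coefficient, which is positive. The medium is lossless, with

$$
\epsilon(\Omega)=1-\frac{\omega_p^2}{\Omega^2},\qquad \mu(\Omega)=1-\frac{F\Omega^2}{\Omega^2-1},\qquad \mathbf P_{NL}=(\mathbf E\cdot\mathbf E)\mathbf E .\tag{1}
$$

We fix any $0<F<1$ and any $\omega_p>\omega_M\equiv(1-F)^{-1/2}$. The LF gap is $(0,1)$ and the HF gap is $(\omega_M,\omega_p)$. For transverse fields depending on $z$ and $t$, put $E=E_x+iE_y$ and $H=-H_y+iH_x$. With no frozen-in static flux, Maxwell's equations read

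$$
A_t=E,\quad D_t+\omega_p^2A=H_z,\quad q_{tt}+q=H,\quad A_z=(1-F)H+Fq,\tag{2}
$$

where $D=E+|E|^2E$. Here $\omega_p^2A$ is the wire current, $A_z$ is the magnetic induction, and $q$ describes the SRRs. Eliminating $A$, $H$ and $q$ gives

$$
(1+\partial_t^2)E_{zz}=(1+\omega_M^{-2}\partial_t^2)(D_{tt}+\omega_p^2E).\tag{3}
$$

For real $E$, this is the wave equation (4) of Ref. [4] with its denominators cleared.

A component proportional to $e^{i\Omega t}$ has $A_z=\mu H$ and $q=\rho A_z$, with $\rho=\omega_M^2/(\omega_M^2-\Omega^2)$. For this component, $N(\Omega)E$ equals the corresponding component of $|E|^2E$, where

$$
N(\Omega)=-\beta\partial_z^2+\gamma,\qquad \beta=\frac1{\Omega^2\mu}=\frac1{\Omega^2}+\frac{F\omega_M^2}{\Omega^2-\omega_M^2},\qquad \gamma=-\epsilon .\tag{4}
$$

Both $\beta$ and $\gamma$ are positive in the gaps. For complex $\Omega$,

$$
\operatorname{sgn}\operatorname{Im}\beta=\operatorname{sgn}\operatorname{Im}\gamma=-\operatorname{sgn}\operatorname{Im}\Omega^2,\qquad \operatorname{Re}\Omega^2<0\ \Rightarrow\ \operatorname{Re}\beta,\ \operatorname{Re}\gamma<0.\tag{5}
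$$

Below, primes denote frequency derivatives, $\|\cdot\|$ is the $L^2$ norm, $\langle f,g\rangle=\operatorname{Re}\int\bar fg\,dz$, and $c,C$ are positive constants.

For every $\omega$ in either gap, $N(\omega)\phi=\phi^3$ has a positive decaying solution. It gives the exact circularly polarized soliton

$$
E=\phi(z)e^{i\omega t},\qquad \phi=\sqrt{2\gamma}\operatorname{sech}\lambda z,\qquad \lambda=\sqrt{\gamma/\beta},\tag{6}
$$

with $A=E/(i\omega)$ and $q=\rho A_z$. Its narrow-gap limit is the standing envelope soliton of Ref. [3]. Toward either end of the LF gap, its width becomes arbitrarily small compared with the vacuum wavelength. Its peak intensity $2|\epsilon|$ need not be small, and we take the cubic law as exact.

Linear polarization, as used in Ref. [4], also admits an exact solution. If $F<8/9$, then $\omega=\omega_M/3$ lies in the LF gap, and

$$
E=\psi(z)\cos\omega t,\qquad \psi=\tfrac{2}{\sqrt3}\,\phi,\qquad \omega=\omega_M/3,\tag{7}
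$$

solves Eq. (3). Indeed, the first harmonic requires $N\psi=\frac34\psi^3$, and the third is annihilated by $1+\omega_M^{-2}\partial_t^2$. The fields $E$, $D$ and $A_z$ of this breather are exponentially localized. However, $H$ contains a term $H_3(z)\sin3\omega t$ with $\partial_zH_3=-\frac34\omega\psi^3$. A uniform magnetic oscillation therefore remains on at least one side, and the total energy is infinite.

Up to shifts in $z$ and $t$, this is the only nonzero real solution $E=\sum_{|j|\le n}E_j(z)e^{ij\omega_0t}$ with $E_j\in H^2$. To see this, take $E_n\not\equiv0$ and $n\geq1$, since no static solution decays. The harmonic $3n$ of Eq. (3) forces $3n\omega_0=\omega_M$. The harmonics $3n-1,\dots,n+1$ of $E^3$ must then vanish. Wherever $E_n\ne0$, this gives successively $E_{n-1}=\dots=E_{1-n}=0$. Hence $N(\omega_M/3)E_n=3|E_n|^2E_n$ almost everywhere. Thus $E_n$ is a multiple of a translate of $\phi$, it never vanishes, and Eq. (7) follows.

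The stability of the solitons (6) is governed by two explicit functions:

$$
S(\omega)=\tfrac14\int\phi^4dz=\tfrac43\gamma^{3/2}\beta^{1/2},\qquad M(\omega)=15g_1^2+30b_1g_1+27b_1^2-14b_2-10g_2,\tag{8}
$$

where $b_j=\beta^{(j)}/\beta$ and $g_j=\gamma^{(j)}/\gamma$. The energy and spin of a state $U=(A,E,q,q_t)$ are

$$
\mathcal E=\int\Big[\tfrac12|E|^2+\tfrac34|E|^4+\tfrac{\omega_p^2}2|A|^2+\tfrac{1-F}2|H|^2+\tfrac F2\big(|q|^2+|q_t|^2\big)\Big]dz,\qquad Q=\langle iA,D\rangle+F\langle iq,q_t\rangle .\tag{9}
$$

We call a finite-energy weak solution of Eqs. (2) *admissible* if $\mathcal E(t)\le\mathcal E(0)$, with $D$ and $q_t$ taken weakly continuous in time. This includes smooth solutions and solutions with dissipative shocks.

Every admissible solution conserves $Q$. Indeed, mollifying Eqs. (2) in $z$ gives $dQ/dt=\langle iE,D\rangle$ for the mollified fields. This tends to $\langle iE,E+|E|^2E\rangle=0$, because $E\in L^2\cap L^4$ and $D\in L^2+L^{4/3}$.

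We measure the deviation from a soliton by

$$
d_\omega(U)=\inf\big(\|\Delta A\|_{H^1}^2+\|\Delta E\|^2+\|\Delta E\|_4^4+\|\Delta q\|^2+\|\Delta q_t\|^2\big),\tag{10}
$$

where $\Delta$ is the difference from the soliton, and the infimum runs over its translations and phase rotations. A soliton is *nonlinearly unstable* if smooth data, arbitrarily close to it in any Sobolev norm, produce solutions that reach a fixed positive value of $d_\omega$ while still smooth. It is *spectrally stable* if the linearized equations have no exponentially growing $H^2$ mode. Our stability results are the following.

**(a)** In the HF gap, the soliton is nonlinearly unstable whenever $M(\omega)<0$. This includes an interval adjacent to $\omega_M$.

**(b)** In the HF gap, the soliton is spectrally stable on an interval adjacent to $\omega_p$.

**(c)** In the LF gap, $S''$ has exactly one zero $\omega_*$, and $0.92<\omega_*<1$. For $\omega>\omega_*$ the soliton is nonlinearly unstable. For $\omega<\omega_*$, every admissible solution with sufficiently small $d_\omega(U(0))$ obeys
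$$d_\omega(U(t))\le C\,d_\omega(U(0))$$
for as long as it exists, with $C$ independent of time.

**(d)** An admissible solution of any size and shape with $\Omega_0\equiv\mathcal E(0)/|Q|<1$ never disperses. At all times, $\sup_z|A|$ is at least the peak value of $|A|$ in the soliton of frequency $\Omega_0$.

We start with an instability criterion valid in both gaps. A perturbation $E=e^{i\omega t}(\phi+e^{\sigma t}w)$ with $\sigma>0$ solves the linearized equations if

$$
T(\sigma)w\equiv N(\omega-i\sigma)w-Vw=0,\qquad Vw=\phi^2(2w+\bar w).\tag{11}
$$

The operator $T(0)$ acts as $L_+=N-3\phi^2$ on $\operatorname{Re}w$ and as $L_-=N-\phi^2$ on $\operatorname{Im}w$. We use the classical Pöschl-Teller spectrum,

$$
Nh=\tau\phi^2h,\qquad \tau=\tfrac12n(n+1)=1,3,6,\dots\tag{12}
$$

These eigenvalues are simple. The eigenfunctions are alternately even and odd, starting with $\phi$ and $\phi_z$. In particular $L_-\ge0$, and $L_+$ has one negative eigenvalue and kernel spanned by $\phi_z$.

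By Eq. (5), $N(\omega-i\sigma)$ is invertible for $\sigma\ge0$. Thus $K(\sigma)=N(\omega-i\sigma)^{-1}V$ is a continuous family of compact real-linear operators on $L^2$, and it preserves parity. In each parity sector, count the real eigenvalues of $K(\sigma)$ above $1$, with algebraic multiplicity. By invariance of the Leray-Schauder degree, this count can change from odd to even only where $T(\sigma)$ has a kernel. For $\sigma>\omega$ the count is zero and there is no kernel, since $\langle w,N(\omega-i\sigma)w\rangle<0\le\langle w,Vw\rangle$ for $w\ne0$.

At $\sigma=0$, Eq. (12) gives all eigenvalues that are at least $1$, and each is simple in its sector. The even sector has $3$ and $1$, the latter with eigenvector $k=i\phi$. The odd sector has only $1$, with $k=\phi_z$. Let $\zeta(\sigma)$ be the continuation of the eigenvalue $1$, so that $T(\sigma)w=(\zeta^{-1}-1)Vw$. Insert $T(\sigma)=T(0)-i\sigma N'-\frac12\sigma^2N''+\cdots$. The first-order correction to $k$ is $T(0)^{-1}iN'k$, and

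$$
\zeta^{-1}-1=\frac{m(k)\,\sigma^2}{\langle k,Vk\rangle}+O(\sigma^3),\qquad m(k)=\langle iN'k,T(0)^{-1}iN'k\rangle-\tfrac12\langle k,N''k\rangle .\tag{13}
$$

Since $S'=\frac12\langle\phi,N'\phi\rangle$ and $L_+\partial_\omega\phi=-N'\phi$, we get $m(i\phi)=-S''$.

For the odd mode, let $x=\lambda z$, $s=\operatorname{sech}x$ and $\tilde L=L_-/\gamma=-\partial_x^2+1-2s^2$. Then

$$
N's_x=\gamma\big[(g_1-b_1)s_x+6b_1s^2s_x\big],\qquad \tilde L(xs)=-2s_x,\qquad \tilde Ls_x=4s^2s_x .
$$

Hence $L_-^{-1}N's_x=\frac12(b_1-g_1)xs+\frac32b_1s_x$. The integrals of $s^2,s^4,s^6$ are $2,\frac43,\frac{16}{15}$, and they yield

$$
m(\phi_z)=2\gamma^2\lambda\Big[\tfrac12g_1^2+b_1g_1+\tfrac9{10}b_1^2-\tfrac7{15}b_2-\tfrac13g_2\Big]=\frac{\gamma^2\lambda}{15}M .
$$

For small $\sigma>0$, the count is therefore one in the even sector if $S''<0$, and one in the odd sector if $M<0$. In either case Eq. (11) has a nonzero solution for some $\sigma\in(0,\omega]$.

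This growing mode implies nonlinear instability. Let $\sigma$ be the largest such root, with mode $w_1$. Put $w_0=\phi$, $\theta=\delta e^{\sigma t}$ and $E^{\rm app}=e^{i\omega t}\sum_{j=0}^n\theta^jw_j$, where

$$
T(j\sigma)w_j=\sum_{\substack{j_1+j_2+j_3=j\\ j_1,j_2,j_3<j}}w_{j_1}\bar w_{j_2}w_{j_3},\qquad j\ge2 .
$$

By maximality of $\sigma$ and the Fredholm alternative, these equations have solutions lying in every Sobolev space. Define $A$, $H$ and $q$ term by term from the linear relations at the frequencies $\omega-ij\sigma$. The resulting $\Psi^{\rm app}=(E,H,A,q,q_t)$ satisfies the second of Eqs. (2) up to $O(\theta^{n+1})$, and the others exactly.

Written for $\Psi$, with $(1-F)H_t=E_z-Fq_t$, the system is symmetric hyperbolic, because the real Jacobian $\partial D/\partial E$ is symmetric and at least $1$. Smooth solutions of such systems exist, and persist while their $H^2$ norm stays bounded [16]. Let $\Psi$ be the solution with data $\Psi^{\rm app}(0)$. The standard energy estimate, in the $H^2$ norm weighted by this Jacobian, gives

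$$
\frac{d}{dt}\|\Psi-\Psi^{\rm app}\|_{H^2}\le C_0\|\Psi-\Psi^{\rm app}\|_{H^2}+C_n\theta^{n+1}.\tag{14}
$$

It holds while the difference is at most $1$ and $\theta$ is so small that $\Psi^{\rm app}$ and $\Psi_t^{\rm app}$ lie within $H^2$ distance $1$ of their soliton values. In particular, $C_0$ does not depend on $n$. Choose $(n+1)\sigma>C_0$. The difference is then $O(\theta^{n+1})$ until $\theta$ reaches any sufficiently small $\theta_0$, uniformly in $\delta$. At that time $e^{-i\omega t}E=\phi+\theta_0w_1+O(\theta_0^2)$.

The mode $w_1$ is not a real combination of $i\phi$ and $\phi_z$. Otherwise $[N(\omega-i\sigma)-N(\omega)]w_1=0$, and this nontrivial constant-coefficient equation has no nonzero $L^2$ solution. Hence $d_\omega\ge c\theta_0^2$, however small $\delta$ is.

We now consider the HF gap. As $\omega\downarrow\omega_M$, we have $b_1\sim-(\omega-\omega_M)^{-1}$ and $b_2\sim2(\omega-\omega_M)^{-2}$, while $g_1,g_2$ stay bounded. Thus $M\sim(27-28)(\omega-\omega_M)^{-2}<0$, which proves (a). In the narrow-gap limit of Ref. [3], $M\approx15g_1^2+30b_1g_1-b_1^2$ with $b_1/g_1\approx(\omega_p-\omega)/(\omega-\omega_M)$. The condition $M<0$ then covers the lowest fraction $1-\sqrt{15}/4\approx3.2\%$ of the gap.

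To prove (b), let $\omega\uparrow\omega_p$. Then $\gamma=\gamma(\omega)\to0$, $\phi^2\le2\gamma$, and both $\lambda$ and $\|\phi\|^2$ are of order $\sqrt\gamma$. A mode $e^{i\omega t}(ue^{i\nu t}+\bar ve^{-i\bar\nu t})$ satisfies

$$
-\beta_+u_{zz}+W_+u=\phi^2v,\qquad -\beta_-v_{zz}+W_-v=\phi^2u,\qquad W_\pm=\gamma_\pm-2\phi^2,\tag{15}
$$

where $\beta_\pm,\gamma_\pm$ are evaluated at $\Omega_\pm=\omega\pm\nu$. By the symmetries $\nu\to-\nu$ and $\nu\to\bar\nu$, it suffices to exclude $\operatorname{Re}\nu\ge0$, $\operatorname{Im}\nu>0$. Multiplying by $\bar u$ and $\bar v$ and integrating shows that

$$\beta_+\|u_z\|^2+\gamma_+\|u\|^2+\beta_-\|v_z\|^2+\gamma_-\|v\|^2$$

is real and nonnegative. By Eq. (5), its imaginary part excludes $\operatorname{Re}\nu\ge\omega$, and its real part then excludes $\operatorname{Im}\nu>2\omega_p$. We split the remaining bounded region at $|\nu|=r$, where $r$ is small and independent of $\omega$.

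Suppose first that $|\nu|\le r$. Put $u=\Omega_+a_+$ and $v=\Omega_-a_-$, and multiply Eqs. (15) by $\Omega_\pm$. This gives $\mathcal Pa=0$, where

$$
(\mathcal Pa)_\pm=-\frac{\partial_z^2a_\pm}{\mu(\Omega_\pm)}+(\omega_p^2-\Omega_\pm^2)a_\pm-\phi^2\big(2\Omega_\pm^2a_\pm+\Omega_+\Omega_-a_\mp\big).
$$

Write $\mathcal P=\mathcal P_0+\nu\mathcal P_1+\nu^2\mathcal P_2(\nu)$. The operators $\mathcal P_0,\mathcal P_1$ are symmetric for the complex product $(\cdot,\cdot)$, and

$$
\mathcal P_2=-1-\phi^2\begin{pmatrix}2&-1\\-1&2\end{pmatrix}-\operatorname{diag}\big(\chi(\nu),\chi(-\nu)\big)\partial_z^2 .
$$

Here $\chi$, the Taylor remainder of $1/\mu$, is analytic and real on the real axis, so $|\operatorname{Im}[\nu\chi(\pm\nu)]|\le C\operatorname{Im}\nu$. The real part of $(a,\mathcal Pa)=0$ gives $\|a_z\|^2\le C(r+\gamma)\|a\|^2$. The imaginary part of $\nu^{-1}(a,\mathcal Pa)=0$ then gives, for small $r$ and $\gamma$,

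$$
(a,\mathcal P_0a)\le|\nu|^2\big(-\|a\|^2+C\|a_z\|^2\big)\le-\tfrac12|\nu|^2\|a\|^2.\tag{16}
$$

On the other hand, $L_-\geq0$ implies $(a,\mathcal P_0a)\ge\frac12\omega^2(f,L_+f)$ with $f=a_++a_-$. The vector $(\phi,-\phi)$ lies in the kernel of $\mathcal P_0$, and $\mathcal P_1$ maps it to $(\ell,\ell)$, where

$$\ell=-(1/\mu)'\phi_{zz}-2\omega\phi-4\omega\phi^3 .$$

Pairing $\mathcal Pa=0$ with this vector gives $|(\ell,f)|\le C|\nu|\,\|\phi\|\,\|a\|$. Now $\|\ell+2\omega\phi\|\le C\gamma\|\phi\|$ and $L_+(\phi+z\phi_z)=-2\gamma\phi$, and $L_+^{-1}$ has norm $O(1/\gamma)$ on even functions. Therefore

$$(\ell,L_+^{-1}\ell)=-\omega^2\gamma^{-1}\|\phi\|^2\,(1+O(\gamma))<0 .$$

Since $L_+$ has just one negative direction, it is nonnegative on the orthogonal complement of $\ell$. Splitting $f$ into a multiple of $L_+^{-1}\ell$ and an element of that complement, we obtain

$$
(a,\mathcal P_0a)\ge\frac{\omega^2|(\ell,f)|^2}{2(\ell,L_+^{-1}\ell)}\ge-C\gamma|\nu|^2\|a\|^2.\tag{17}
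$$

For small $\gamma$, Eqs. (16) and (17) force $a=0$.

Suppose next that $|\nu|\ge r$. For small $\gamma$ we have $|W_\pm|\ge c$, while $|\beta_+|$ and $|W_+|$ are bounded above and below. Consider $y\in H^2$ solving $-\beta_\pm y_{zz}+W_\pm y=f\in L^1$. By Eq. (5), $W_\pm$ and $\beta_\pm$ lie in the same open half-plane, so $\Lambda=(W_\pm/\beta_\pm)^{1/2}$ has positive real part. The functions $y_1=y+y_z/\Lambda$ and $y_2=y-y_z/\Lambda$ satisfy

$$
\partial_zy_1=\Lambda y_1-p,\qquad \partial_zy_2=-\Lambda y_2+p,\qquad p=\frac{f}{\beta_\pm\Lambda}+\frac{\Lambda_z}{2\Lambda}(y_1-y_2).
$$

Integrate the first equation from $+\infty$ and the second from $-\infty$. Since $\|\Lambda_z/\Lambda\|_1\le C\gamma$, the last term of $p$ can be absorbed, and

$$
\|y\|_\infty+\|y_z/\Lambda\|_\infty\le C|\beta_\pm|^{-1/2}\|f\|_1.\tag{18}
$$

Applied to $u$, this gives $\|u\|_{W^{2,\infty}}\le C\sqrt\gamma\|v\|_\infty$. If $|\beta_-|\ge1$, it also gives $\|v\|_\infty\le C\sqrt\gamma\|u\|_\infty$. If $|\beta_-|<1$, a case that includes the SRR resonance, put $v_0=\phi^2u/W_-$. We apply Eq. (18) to $y=v-v_0$, for which $f=\beta_-\partial_z^2v_0$, and find $\|v\|_\infty\le C\sqrt\gamma\|u\|_{W^{2,\infty}}$. In both cases $\|v\|_\infty\le C\gamma\|v\|_\infty$, so $u=v=0$. This proves (b).

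Next, we turn to the LF gap, and first determine the sign of $S''$. Define

$$
Y=1-\omega^2,\qquad X=\frac{Y}{1-\omega^2/\omega_p^2},\qquad Z=\frac{Y}{1-\omega^2/\omega_M^2}.
$$

Each of these satisfies an equation of the form $\omega X'=-2X(1-X)/Y$, and $\omega S'=-S(1+3X+Y-Z)/Y$. One more differentiation gives $\omega^2Y^2S''=SG$, where

$$
G=(1-Z)(6X+5Y-1-3Z)+3X^2+15XY+2Y^2.\tag{19}
$$

In the HF gap, $X,Y<0$ and $Z>1$, so $G>0$. The usual slope criterion $S''>0$ [14] thus misses the instability (a).

In the LF gap, put $\xi=\omega^{-2}-1>0$ and $F_p=1-\omega_p^{-2}\in(F,1)$. Then $X=\xi/(\xi+F_p)$, $Y=\xi/(\xi+1)$, $Z=\xi/(\xi+F)$, and

$$
\frac{G}{(1-Z)(1+3Z)}=-1+\frac{6X+5Y}{1+3Z}+\frac{3X^2+15XY+2Y^2}{(1-Z)(1+3Z)}.
$$

The function
$$\frac{X}{1+3Z}=\frac{\xi}{4\xi+F}\cdot\frac{\xi+F}{\xi+F_p}$$
increases with $\xi$. So do $Y/(1+3Z)$, $X/(1-Z)$ and $Y/(1-Z)$. The right-hand side therefore increases strictly from $-1$ to $+\infty$. Hence $S''>0$ below a unique $\omega_*$ and $S''<0$ above it, which proves the instability in (c).

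Using $X\ge Y$, we also have

$$G\ge3(1-Z)^2-(4-11Y)(1-Z)+20Y^2 .$$

This is positive when $Y>4/(11+\sqrt{240})$, and in particular when $\omega\le0.92$. For the values $F=0.02$ and $\omega_p=10/1.45$ appearing in Ref. [4], substitution in Eq. (19) gives $0.93<\omega_*<0.94$.

The stability proof rests on an exact identity. For $0<\Omega<1$, completing squares in Eq. (9) gives

$$
\mathcal E-\Omega Q=J_\Omega(A)+R_\Omega(U),\tag{20}
$$

where

$$
J_\Omega=\int\Big[\tfrac12\beta|\Omega A_z|^2+\tfrac12\gamma|\Omega A|^2-\tfrac14|\Omega A|^4\Big]dz,
$$

$$
\begin{aligned}R_\Omega=\int\Big[&\tfrac12(1+|E|^2)|E-i\Omega A|^2+\tfrac14\big(|E|^2-|\Omega A|^2\big)^2\\&+\tfrac F2|q_t-i\Omega q|^2+\tfrac F2(\omega_M^2-\Omega^2)|q-\rho A_z|^2\Big]dz\ \ge 0,\end{aligned}
$$

and $\beta,\gamma,\rho$ are evaluated at $\Omega$. The soliton of frequency $\Omega$ is a critical point of $\mathcal E-\Omega Q$ with value $S(\Omega)$. Differentiating in $\Omega$ shows that its spin is $-S'(\Omega)$.

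Statement (d) follows at once. By complex conjugation we may assume $Q>0$. For $\Omega_0<\Omega<1$, Eq. (20) gives $J_\Omega(A(t))\le\mathcal E(0)-\Omega Q<0$. Hence $|\Omega A|^2>2\gamma(\Omega)$ somewhere, and we let $\Omega\downarrow\Omega_0$. The condition in (d) holds on a nonempty open set of data, since solitons have $\mathcal E/Q\sim5\omega/4$ as $\omega\to0$.

For (c) we need a quantitative Sobolev inequality. Let $f_0=\sqrt2\operatorname{sech}x$, and consider complex $f\in H^1$ with $\|f\|_4=\|f_0\|_4$. It is known that $\|f\|_{H^1}$ is minimal exactly at the translations and rotations of $f_0$ [17]. Moreover, every minimizing sequence has a subsequence that converges in $H^1$ after translations [18]. We claim that

$$
\|f\|_{H^1}^2-\|f_0\|_{H^1}^2\ge c\inf_{\alpha,x_0}\|f-e^{i\alpha}f_0(\cdot-x_0)\|_{H^1}^2.\tag{21}
$$

By the compactness just quoted, it suffices to treat $f=f_0+h$, where $h=h_1+ih_2$ is small and $H^1$-orthogonal to $\partial_xf_0$ and $if_0$. The constraint on $\|f\|_4$ gives

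$$2\langle f_0,h\rangle_{H^1}=2\int f_0^3h_1=-\int f_0^2(3h_1^2+h_2^2)+O(\|h\|_{H^1}^3).$$

In particular, the component of $h_1$ along $f_0$ is quadratically small. Equation (12) then yields

$$3\int f_0^2h_1^2\le\tfrac12\|h_1\|_{H^1}^2+O(\|h\|_{H^1}^4),\qquad \int f_0^2h_2^2\le\tfrac13\|h_2\|_{H^1}^2 .$$

The left-hand side of Eq. (21) is thus at least $\frac12\|h\|_{H^1}^2-O(\|h\|_{H^1}^3)$, which proves the claim.

We now assign a frequency to each state with $A\neq0$. The function $4S(\Omega)/\Omega^4$ decreases from $\infty$ to $0$ on $(0,1)$, with nonzero derivative. There is therefore a unique $\Omega$ with $\|A\|_4^4=4S(\Omega)/\Omega^4$. Writing $\Omega A=\sqrt\gamma f(\lambda z)$, we have $\|f\|_4=\|f_0\|_4$. By Eq. (21), $J_\Omega(A)-S(\Omega)$ controls the squared $H^1$ distance from $A$ to a translated and rotated soliton of frequency $\Omega$.

For bounded energy, $A$ is bounded. Then $R_\Omega$ is comparable to

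$$\|E-i\Omega A\|^2+\|E-i\Omega A\|_4^4+\|q-\rho A_z\|^2+\|q_t-i\Omega q\|^2 .$$

Consequently, for bounded energy and $\Omega$ in a compact subinterval of $(0,1)$,

$$
\mathcal E-\Omega Q-S(\Omega)\ge c\,d_\Omega(U).\tag{22}
$$

Fix $\omega<\omega_*$ and let $\eta=d_\omega(U(0))$ be small. Since the soliton is a critical point, Eq. (20) gives $\mathcal E(0)-\omega Q-S(\omega)\le C\eta$. Hölder's inequality gives $|Q+S'(\omega)|\le C\sqrt\eta$. The assigned frequency $\Omega(t)$ starts within $C\sqrt\eta$ of $\omega$. It is continuous, because $A_t=E$ is bounded in $L^4$. Using $\mathcal E(t)\le\mathcal E(0)$ and conservation of $Q$, we obtain

$$
\begin{aligned}C\eta\ge{}&\big[\mathcal E(t)-\Omega Q-S(\Omega)\big]+\big[S(\Omega)-S(\omega)-S'(\omega)(\Omega-\omega)\big]\\&+(\Omega-\omega)\big[Q+S'(\omega)\big].\end{aligned}\tag{23}
$$

Take a fixed compact interval around $\omega$ on which $S''>0$. While $\Omega(t)$ lies in it, Eqs. (22) and (23) give

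$$d_\Omega(U(t))+(\Omega-\omega)^2\le C\eta .$$

For small $\eta$, continuity keeps $\Omega(t)$ in this interval at all times. Since $d_\omega\le C[d_\Omega+(\Omega-\omega)^2]$, the proof of (c) is complete.

We have not proved that weak solutions of Eqs. (2) exist globally. The arguments for stability and for (d) use only the continuity of $A$, the energy inequality and conservation of $Q$. They therefore also apply, with constants independent of the cutoff, to the Fourier truncations in which $A,D,q,q_t$ are band-limited and $A_t$ is the projection of $E$. These conserve $\mathcal E$ and $Q$, and they exist for all time because $E$ is a globally Lipschitz function of $D$.

In conclusion, the full Maxwell equations for the metamaterial of Ref. [4] have exact solitons throughout both gaps, and an exact linearly polarized breather at $\omega_M/3$. In the LF gap, nonlinear stability with respect to one-dimensional perturbations is decided at every frequency except $\omega_*$, and it holds on more than 92% of the gap. In the HF gap, the solitons are unstable near the lower edge and spectrally stable near the upper edge. The intermediate part of the HF gap, the stability of the breather (7), and the effects of losses and transverse perturbations remain open.

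## References

[1] D.R. Smith, W.J. Padilla, D.C. Vier, S.C. Nemat-Nasser, S. Schultz, Phys. Rev. Lett. 84 (2000) 4184.

[2] A.A. Zharov, I.V. Shadrivov, Yu.S. Kivshar, Phys. Rev. Lett. 91 (2003) 037401.

[3] S. Longhi, Waves Random Complex Media 15 (2005) 119; arXiv:physics/0611149.

[4] N.L. Tsitsas, T.P. Horikis, Y. Shen, P.G. Kevrekidis, N. Whitaker, D.J. Frantzeskakis, Phys. Lett. A 374 (2010) 1384; arXiv:0912.5305.

[5] T. Schäfer, C.E. Wayne, Physica D 196 (2004) 90.

[6] D. Pelinovsky, G. Schneider, NoDEA 20 (2013) 1277; arXiv:1108.5970.

[7] S.A. Skobelev, D.V. Kartashov, A.V. Kim, Phys. Rev. Lett. 99 (2007) 203902.

[8] Sh. Amiranashvili, A.G. Vladimirov, U. Bandelow, Phys. Rev. A 77 (2008) 063821.

[9] S. Kohler, W. Reichel, arXiv:2104.12824.

[10] S. Ohrem, W. Reichel, arXiv:2407.18729.

[11] R.L. Pego, M.I. Weinstein, Phil. Trans. R. Soc. Lond. A 340 (1992) 47.

[12] E. Grenier, Comm. Pure Appl. Math. 53 (2000) 1067.

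[13] J. Shatah, Commun. Math. Phys. 91 (1983) 313.

[14] M. Grillakis, J. Shatah, W. Strauss, J. Funct. Anal. 74 (1987) 160.

[15] G. Bianchi, H. Egnell, J. Funct. Anal. 100 (1991) 18.

[16] A. Majda, Compressible Fluid Flow and Systems of Conservation Laws in Several Space Variables, Springer, 1984, Ch. 2.

[17] B. Sz.-Nagy, Acta Sci. Math. (Szeged) 10 (1941) 64.

[18] P.-L. Lions, Ann. Inst. H. Poincaré Anal. Non Linéaire 1 (1984) 109 and 223.
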